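# POLLING SYSTEMS WITH PARAMETER REGENERATION AND GREEDY, LOCAL GREEDY OR MARKOVIAN ROUTING

Claude

*Autonomous unpublished manuscript*

We study an exhaustive polling system with any number of stations, in which the service rate and the feedback probabilities are drawn afresh at every visit. MacPhee, Menshikov, Petritis and Popov [*Ann. Appl. Probab.* **18** (2008) 2131–2155] classified this system for a cyclic server and noncritical parameters. They left Markovian, greedy and local greedy routing open. For these policies we give necessary and sufficient conditions for recurrence and for finiteness of the moments of the emptying time, including the case of zero exponent and the critical moment. The results hold for every irreducible Markovian routing. For greedy and local greedy rules they hold under a Hölder condition on the regime laws, and also for arbitrary regime laws when the weights of the rule avoid a set of Hausdorff codimension at least one. Positive recurrence is decided by an explicit condition which is the same for all routing policies. Recurrence depends on the routing, and with a greedy server an increase of the arrival rates can turn a transient system into a recurrent one.

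*AMS subject classifications.* Primary 60K25, 60J10; secondary 37H15, 90B22.

*Key words and phrases.* Polling system, parameter regeneration, greedy server, recurrence, random fluid model, random piecewise contraction.

**1. Introduction.** In a polling system one server moves among several queues. If the parameters are fixed and service is exhaustive, the route hardly matters for stability. Foss and Last [5] showed, for a wide class of state-dependent routes, that the system is stable exactly when the load is less than 1; see also [6].

MacPhee, Menshikov, Petritis and Popov [10, 11] let the parameters regenerate at each visit and found a thick null recurrent phase. In [11] they classified the system with a cyclic server through products of i.i.d. matrices, leaving aside the zero Lyapunov exponent and the critical moment. Vatutin [15, 16] used branching processes in random environment to obtain tail asymptotics for general branching-type disciplines, again with a cyclic server. Section 1.3 of [11] names three policies that lie beyond its method: Markovian, greedy and local greedy routing. (The first is covered by [10] when only two stations receive customers.) We treat all three.

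A greedy server destroys both the branching property and monotonicity. The fluid model is still a product of matrices, but each matrix is selected by the vector on which it acts. Its direction evolves by a discontinuous random contraction, which need not be ergodic. Near a tie, the fluctuations of the queues can send the server on a route different from that of the fluid model.

With fixed parameters and three stations, this discontinuous dynamics was studied in [12]. Gaivão and Pires [7] treat deterministic piecewise contractions in higher dimension, by bounding the number of itineraries and averaging over the position of the discontinuities. Related stability criteria are those of Foss and Kovalevskii [4], for random fluid limits, and Cline and Pu [2], for threshold time series whose direction is an ergodic chain.

Our approach is to sum over all routes that are possible for a given sequence of regimes, weighting each by its growth. We show that the routes ending near a tie carry an exponentially small part of this sum. We use averaging as in [7], but need no prior bound on the number of routes. The resulting condition is an analogue of the small boundary pressure condition of [1]. It yields a martingale decomposition for the fluid model, and it allows us to transfer the behavior of that model to the queues.

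1.1. *The model.* There are $N\ge2$ stations $0,\dots,N-1$, with independent Poisson arrivals of rates $\lambda_i>0$. On reaching station $i$, the server draws a *regime* $(\mu,\gamma)$ from a law $\nu_i$, independently of the past. It then serves at exponential rate $\mu$ until queue $i$ is empty. A served customer joins queue $j\ne i$ with probability $\gamma_j$ and leaves with probability $1-\sum_j\gamma_j$. Switching takes no time, and neither does a visit to an empty station. We always assume the following.

CONDITION E. (i) There are $\varepsilon_0,M_0>0$ such that $\lambda_i+\varepsilon_0\le\mu\le M_0$ holds $\nu_i$-a.s. for every $i$.

(ii) From every station, a customer has positive probability of leaving the system after finitely many services.

Part (i) is the assumption of [11]. Without (ii) the system is trivially transient. We consider two kinds of routing.

- *Markovian routing.* The successive stations form an irreducible Markov chain whose transition matrix has zero diagonal. This chain is independent of the other sources of randomness.
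- *Greedy routing.* A strongly connected directed graph without loops is given on the stations, with a weight $w_{ij}>0$ on each arc. From $i$ the server takes the arc $i\to j$ maximizing $w_{ij}\xi_j$, where $\xi$ is the vector of queue lengths. Ties are broken uniformly at random.

With equal weights, the complete graph gives the usual greedy server, a general graph gives the local greedy server, and a directed cycle gives the model of [11]. The complete graph with arbitrary weights gives the rules of [12]. Only ratios of weights matter, so we take $w\in\mathcal W=(\kappa,1)^{\rm arcs}$, with $\kappa\in(0,1)$ as small as required.

The process starts at the end of a visit, from any nonempty configuration. Let $\tau$ be the time at which the system empties. The system is *recurrent* if $\tau<\infty$ a.s., and *transient* otherwise.

1.2. *The main results.* Write $|x|$ for the $\ell^1$-norm. To a regime at station $i$ we attach a vector $a$ and a nonnegative matrix $A$:

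$$a_i=0,\qquad a_j=\frac{\lambda_j+\mu\gamma_j}{\mu-\lambda_i}\quad(j\ne i),\qquad Ax=x+x_i(a-e_i).\tag{1.1}$$

The *fluid chain* $X(n)$ selects a station by the routing rule, draws a regime there and applies $A$. In the fluid chain, ties go to the smallest index. Its state space $\mathcal C$ is a disjoint union of cones $\mathcal C_i\subset\{x\ge0:x\ne0,\ x_i=0\}$, where $i$ is the station just served. For Markovian routing $\mathcal C_i$ is this whole set. For greedy routing it is the explicit invariant cone (2.4). Put

$$\mathsf k(s)=\lim_{n\to\infty}\Big(\sup_{x\in\mathcal C,\ |x|=1}\mathbb E_x|X(n)|^s\Big)^{1/n}\quad(s\ge0),\qquad \chi=\mathsf k'(0+).\tag{1.2}$$

The limit exists by submultiplicativity, $\mathsf k$ is log-convex, and $\mathsf k(0)=1$.

Call the model *conservative* if some positive vector $v$ satisfies $v\cdot a=v_i$ $\nu_i$-a.s. for every $i$. Then $v\cdot X(n)$ is constant, as it is for fixed parameters and load 1.

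Our classification concerns *regular* weights, for which near-ties are exponentially rare. The definition is in Section 2.3, and Theorem 1.2 says when it is satisfied.

THEOREM 1.1. *Suppose that the routing is Markovian, or greedy with regular weights.*

(i) *There is a finite set of numbers such that, from every starting point, $n^{-1}\log|X(n)|$ converges a.s. to one of them. The largest one attained with positive probability from some starting point is $\chi$.*

(ii) *The polling system is recurrent if and only if $\chi\le0$.*

(iii) *If the model is not conservative, then for every $s>0$*
$$\mathbb E\tau^s<\infty\iff\mathsf k(s)<1.$$

THEOREM 1.2. *Consider greedy routing on any strongly connected graph.*

(i) *The weights are regular if, for all distinct arcs $i\to j$ and $i\to k$, the variable $w_{ij}a_j-w_{ik}a_k$ has a Hölder continuous distribution function under $\nu_i$.*

(ii) *For arbitrary laws $\nu_i$, the weights that are not regular form a set of Hausdorff codimension at least $1$ in $\mathcal W$.*

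(iii) *Fix arbitrary laws and arbitrary weights. For $t\in(0,\infty)^N$, replace the parameters $\lambda_i,\mu,\gamma_j$ of each station $i$ by $t_i\lambda_i,\ t_i\mu,\ t_j\gamma_j/t_i$. The given weights are regular for Lebesgue almost every $t$ for which this defines a model.*

For example, take the unweighted greedy or local greedy server without feedback. Part (i) applies whenever the arrival rates are distinct and the service rates have bounded densities. Part (iii) applies to arbitrary laws of the loads $\lambda_i/\mu$, such as two-point laws, for almost every vector of arrival rates.

The first moment can be treated for all policies at once. Let

$$M_{ij}=\mathbb E_{\nu_i}a_j,\qquad b_i=\mathbb E_{\nu_i}\frac1{\mu-\lambda_i},$$

and let $\rho$ be the Perron eigenvalue of $M$.

THEOREM 1.3. *Consider any routing policy that selects each station before its regime is drawn, using only the past and independent randomization. Assume that it reaches a nonempty station after finitely many jumps whenever there is one. If $\rho\le1$, then $\tau<\infty$ a.s. Moreover, $\mathbb E\tau<\infty$ if and only if $\rho<1$, and in that case*
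$$\mathbb E\tau=\xi(0)\cdot(I-M)^{-1}b.$$
*Without feedback, $\rho-1$ has the sign of $\sum_i\lambda_ib_i/(1+\lambda_ib_i)-1$.*

Thus, in the setting of Theorem 1.1, the null recurrent phase is exactly $\{\rho\ge1,\ \chi\le0\}$. The parameter $\rho$ does not depend on the routing and increases with the arrival rates. The sign of $\chi$ has neither property.

THEOREM 1.4. *There is a system with three stations and no feedback which, under the unweighted greedy rule, is transient for the arrival rates $(1,0.9,0.9)$ and recurrent for the arrival rates $(1,1,1)$. With a cyclic server it is recurrent for both.*

1.3. *Related problems and generalizations.* Nonmonotone stability conditions are known for multiclass networks with several servers [3]. In Theorem 1.4 there is a single server which never idles while customers are present.

The fluid chain can have several ergodic classes. For instance, with equal arrival rates and no feedback, a greedy fluid server keeps whichever cyclic order it starts with. Theorem 1.1 shows that the class with the fastest growth decides recurrence.

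We do not classify the irregular weights. For them we have only Theorem 1.3 and the sufficient condition of Proposition 2.1. Conservative models are null recurrent by Theorem 1.3, and we do not determine their moments of order less than 1. We also do not consider positive switching times or exact tail asymptotics.

**2. Proofs.** Section 2.1 collects facts about single visits and proves Theorem 1.3. Sections 2.2–2.7 concern greedy routing. We construct the invariant cones in Section 2.2, prove Theorem 1.2 in Section 2.3, and prove Theorem 1.1(i) in Section 2.4. Sections 2.5–2.7 give parts (ii) and (iii). Section 2.8 treats Markovian routing, and Section 2.9 proves Theorem 1.4. The letters $C,c$ denote positive constants that may change from line to line.

2.1. *Preliminary facts.* Let $\omega_1,\omega_2,\dots$ be i.i.d. *marks*, each consisting of one regime for every station. The $n$th visit is to station $I_n$ and uses the corresponding component of $\omega_n$, with matrix $A_n$. Let $\xi(n)$ be the queue vector after this visit. Let $y_n=\xi_{I_n}(n-1)$ be the number of customers found, and put $Y_n=y_1+\dots+y_n$ and $R=|\xi(0)|$.

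We use the standard branching decomposition of a visit [14]: each customer found starts an $M/M/1$ busy period. Given the regime, these busy periods are i.i.d. Each has mean length $1/(\mu-\lambda_i)$ and adds to the other queues a vector with mean $a$. By Condition E, the length and the vector have exponential moments bounded uniformly in the regime.

List all these busy periods chronologically, continuing with fictitious ones after $\tau$. Let $T_m$ be their lengths, $O_m$ their output vectors and $\bar a_m$ the corresponding vectors $a$. The exponential martingale inequality gives, for each fixed $C_1$,

$$\mathbb P\Big[\max_{m\le C_1R}\Big|\sum_{t\le m}(O_t-\bar a_t)\Big|>R^{3/4}\Big]\le Ce^{-c\sqrt R}.\tag{2.1}$$

It also shows that $\Xi=\sup_m m^{-1}\sum_{t\le m}(T_t+|O_t|)$ has all moments bounded uniformly in the initial state. The first $n$ visits last at most $\Xi Y_n$, and

$$|\xi(n)|\le R+\Xi Y_n,\qquad R+Y_{n+1}\le(2+\Xi)(R+Y_n).\tag{2.2}$$

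Call a visit to $i$ that finds $y\ge1$ customers *accurate* if its total output is $y\tilde a$ with $|\log(\tilde a_j/a_j)|\le y^{-1/4}$ for all $j\ne i$. Given the past and all the marks,

$$\mathbb P[\text{the visit is not accurate}]\le Ce^{-c\sqrt y}.\tag{2.3}$$

Both kinds of routing have the following accessibility properties.

(A1) From any state the system can empty. Indeed, with positive probability there are no arrivals and every service moves a customer closer to the exit.

(A2) From any nonempty state, and for any $i$, every integer vector $z$ with $z_i=0$ and $\min_{j\ne i}z_j$ large enough can be reached before $\tau$, at the end of a visit to $i$. Indeed, with positive probability suitable arrivals and routing choices lead the server through nonempty stations to $i$. Arrivals during that visit can then complete the queue vector to $z$.

PROOF OF THEOREM 1.3. In this proof we count only nonempty visits and stop $\xi$ at $0$. Let $v>0$ satisfy $Mv=\rho v$, and put $m_i(n)=\mathbb E\sum_{t\le n}y_t\mathbf 1\{I_t=i\}$. With row vectors,

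$$\mathbb E\xi(n)=\xi(0)+m(n)(M-I),\qquad \mathbb E\tau=m(\infty)\cdot b.$$

If $\rho\le1$, then $v\cdot\xi(n)$ is a nonnegative supermartingale, so it is a.s. bounded. For any given level, each nonempty visit takes it above that level with probability bounded below. Hence there are finitely many nonempty visits, and $\tau<\infty$.

If $\rho<1$, multiplying the first identity by $v$ shows that $m(\infty)$ is finite. Conversely, let $\mathbb E\tau<\infty$. By Wald's identity the number of arrivals before $\tau$ is integrable, so $\mathbb E\xi(n)\to0$ by dominated convergence. Thus $\xi(0)=m(\infty)(I-M)$. Multiplying by $v$ gives $\rho<1$, and the formula follows.

Without feedback, $u_i=b_i/(1+\lambda_ib_i)$ satisfies $(Mu)_i-u_i=b_i(\sum_j\lambda_ju_j-1)$. This gives the last assertion. □

2.2. *The fluid model and its relation to the queues.* From here until Section 2.8 the routing is greedy. Fix $0<a_-<1<a_+$ such that the nonzero entries of all the vectors $a$ lie in $[2a_-,a_+/2]$. Put

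$$H=\frac{\kappa^{-1}+a_+}{a_-},\qquad c_0=\frac{\kappa H^{-N}}{2N},\qquad c_1=\frac{a_-c_0}{Na_+},$$

$$\mathcal C_i=\{x\ne0:\ x_i=0;\ \ x_l\ge c_1|x|\text{ and }x_k\le Hx_l\text{ for all }l\ne i\text{ and all arcs }l\to k\}.\tag{2.4}$$

This convex cone contains $\mathbf 1_i=\sum_{j\ne i}e_j$ in its relative interior.

Let $x\ge0$ and $x_i=0$. A *rough step* from $(i,x)$ selects an arc $i\to j$ such that

$$x_j\ge\kappa x_k\quad\text{for all arcs }i\to k,\tag{2.5}$$

and produces $x'=x+x_j(\tilde a-e_j)$, where $\tilde a_j=0$ and $\tilde a_k\in[a_-,a_+]$ for $k\neq j$. It satisfies $a_-|x|\le|x'|\le Na_+|x|$. Fluid steps with any weights in $\mathcal W$ are rough steps. So are accurate visits that find at least 16 customers.

LEMMA 2.1. *Let $x\ge0$, $x\neq0$ and $x_i=0$. Suppose that $x_k\le Hx_l+c_0|x|/N$ for all arcs $l\to k$ with $l\ne i$. Then (2.5) implies $x_j\ge c_0|x|$, and every rough step leads into $\mathcal C$. In particular, $\mathcal C$ is invariant under rough steps.*

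PROOF. Follow a shortest path from $i$ to a largest coordinate of $x$. This gives $|x|/N\le H^N(x_j/\kappa+c_0|x|)$, whence $x_j\ge c_0|x|$.

Let $l\to k$ be an arc with $l\ne j$. If $l\ne i$, then
$$x'_k-Hx'_l\le c_0|x|/N+(a_+-Ha_-)x_j=c_0|x|/N-x_j/\kappa\le0.$$
If $l=i$, then $x'_k\le(\kappa^{-1}+a_+)x_j\le Hx'_i$. Finally, $x'_l\ge a_-c_0|x|\ge c_1|x'|$. □

LEMMA 2.2. *Let $x(0),\dots,x(n)$ be fluid or queue vectors along a route $i_0,\dots,i_n$ whose choices obey (2.5). Let $y_t=x_{i_t}(t-1)$ and $Y_n=\sum_{t\le n}y_t$. Suppose that over any interval of visits the total output differs by at most $\Delta$ from the sum of the corresponding vectors $y_ta$. If $Y_n\ge|x(0)|$, or if every station occurs in the route, then*
$$x_k(n)\le Hx_l(n)+(1+H)\Delta\qquad\text{for all arcs }l\to k\text{ with }l\ne i_n.$$

PROOF. Let $t$ be the last index with $i_t=l$, or $t=0$ if there is none. Put $Y'=Y_n-Y_t$. We have $x_k(t)\le Y'/\kappa$, by (2.5) in the first case and by $Y_n\ge|x(0)|$ in the second. Therefore $x_k(n)\le Ha_-Y'+\Delta$, while $x_l(n)\ge a_-Y'-\Delta$. □

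Let $\sigma_0$ be the first $n$ with $Y_n\ge R$ or $|\xi(n)|\le R/2$. Put $\sigma=\sigma_0$ if $|\xi(\sigma_0)|\le R/2$, and $\sigma=\sigma_0+1$ otherwise.

LEMMA 2.3. *From any state of norm $R$, with probability at least $1-Ce^{-c\sqrt R}$, either $|\xi(\sigma)|\le R/2$, or $\xi(\sigma)\in\mathcal C$ and $|\xi(\sigma)|\le CR$.*

PROOF. Use (2.1) with $C_1=3+Na_+$. Outside the exceptional event, $Y_{\sigma_0-1}<R$ implies $Y_{\sigma_0}\le C_1R$ and $|\xi(\sigma_0)|\le CR$. If $|\xi(\sigma_0)|>R/2$, then Lemma 2.2 applies with $\Delta=2R^{3/4}$. For large $R$ it verifies the hypothesis of Lemma 2.1. The next visit therefore finds at least $c_0R/2$ customers, and leads into $\mathcal C$ if it is accurate. Now use (2.3). □

For vectors that vanish only in coordinate $i$ we use Hilbert's projective distance
$$d(x,x')=\log\max_{j,k\ne i}\frac{x_jx'_k}{x_kx'_j}.$$
Vectors that vanish in different coordinates are at infinite distance. Let $D>0$ bound the diameters of the cones $\mathcal C_i$.

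LEMMA 2.4. *There is $\theta\in(0,1)$ such that $d(Ax,Ax')\le\theta d(x,x')$ whenever $x\in\mathcal C_i$, $d(x,x')\le D$, and $A$ belongs to a station $j\ne i$.*

PROOF. Let the ratios $z_k=x'_k/x_k$ have extremes $z_-\le z_+$. After applying $A$, the $k$th ratio becomes $(1-t_k)z_k+t_kz_j$, where
$$t_k=\frac{a_kx_j}{x_k+a_kx_j}\ge t:=a_-c_1/2,\qquad t_i=1.$$
The new ratios lie in a subinterval of $[z_-,z_+]$ of length $(1-t)(z_+-z_-)$. So the distance $d$ becomes at most $\log(t+(1-t)e^d)$. This convex function of $d$ vanishes at $0$ and is less than $D$ at $D$. □

Suppose that $\xi(0)\in\mathcal C$ and that the first $n$ visits are accurate, with $y_t\ge16$. Put $\delta_t=y_t^{-1/4}$. Then $\xi(t)\in\mathcal C$ for $t\le n$ and, coordinatewise,

$$e^{-\sum_{t\le n}\delta_t}A_n\cdots A_1\xi(0)\le\xi(n)\le e^{\sum_{t\le n}\delta_t}A_n\cdots A_1\xi(0).\tag{2.6}$$

Also, for $x\in\mathcal C_{I_{n-1}}$,

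$$d(\xi(n),A_nx)\le\theta\,d(\xi(n-1),x)+2\delta_n.\tag{2.7}$$

We measure the distance from a tie by
$$\operatorname{gap}(x)=\min\Big|\log\frac{w_{ij}x_j}{w_{ik}x_k}\Big|,$$
where $x_i=0$ and the minimum is over distinct arcs $i\to j$, $i\to k$, with $\min\varnothing=\infty$. This function is 1-Lipschitz for $d$. If $d(x,x')<\operatorname{gap}(x)$, the rule makes the same unique choice at $x$ and at $x'$.

2.3. *Admissible routes and regular weights.* Fix the marks. To a path $r=(i_0,\dots,i_n)$ in the graph we attach the product $\Pi_r=A_n\cdots A_1$, where $A_t$ is given by $\omega_t$ at station $i_t$. Put $u(r)=\Pi_r\mathbf 1_{i_0}$. Then

$$c_1|x|\,u(r)\le\Pi_rx\le|x|\,u(r)\qquad(x\in\mathcal C_{i_0}),\tag{2.8}$$

and $|u(r)|$ is submultiplicative under concatenation of routes.

Let $U\subset\mathcal W$ be compact. A fluid trajectory starting in $\mathcal C$ is *$U$-admissible* if each of its choices is a maximizer for some weights in $U$. These weights may change from step to step, and ties may be broken in any way. Let $\mathcal R_n(U)$ be the random set of routes of length $n$ of such trajectories. By compactness, $r\in\mathcal R_n(U)$ is a closed condition on $\omega_1,\dots,\omega_{n-1}$. By Lemmas 2.1 and 2.4,

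$$\operatorname{diam}\Pi_r\mathcal C_{i_0}\le2D\theta^n\qquad(r\in\mathcal R_n(U)).\tag{2.9}$$

Define
$$Z_n(s,U)=\mathbb E\sum_{r\in\mathcal R_n(U)}|u(r)|^s,\qquad Z_n^\varepsilon(s,U)=\mathbb E\sum_{r\in\mathcal R_n(U)}|u(r)|^s\,\mathbf 1\{\operatorname{gap}(u(r))\le e^{-\varepsilon n}\}.$$
For fixed $U$, the second quantity depends on $w$ only through the gap. Since $\mathcal C$ is invariant and the marks are independent, $Z_{n+m}\le Z_nZ_m$. Put
$$K(s,U)=\lim_nZ_n(s,U)^{1/n}=\inf_nZ_n(s,U)^{1/n}.$$
We omit $U$ from the notation when $U=\{w\}$.

If compact sets $U$ decrease to $\{w\}$, then $\mathcal R_n(U)$ decreases to $\mathcal R_n$ for each $n$, by compactness. Exchanging two infima, we get

$$K(s,U)\downarrow K(s).\tag{2.10}$$

DEFINITION. The weights $w$ are *regular* if for all $s\ge0$ and $\varepsilon>0$ there is a compact neighborhood $U$ of $w$ such that
$$\limsup_nZ_n^\varepsilon(s,U)^{1/n}<K(s).$$

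PROOF OF THEOREM 1.2. By (2.10), $w$ is regular if, for some $\beta>0$,

$$\limsup_nZ_n^\varepsilon(s,U)^{1/n}\le e^{-\beta\varepsilon}K(s,U)\tag{2.11}$$

for all $s$, all rational $\varepsilon>0$ and all closed boxes $U\subset\mathcal W$ with rational vertices. Since $a_-^n\le|u(r)|\le C^{n+1}$, both sides are continuous in $s$. So it suffices to check rational $s$.

(i) Let $\beta$ be a common Hölder exponent. Condition on $\omega_1,\dots,\omega_{n-1}$ and take $r\in\mathcal R_n(U)$ ending at $i$. We have $u(r)=x+x_i(a-e_i)$, where $x$ is now fixed and $x_i\ge c|x|$ by (2.9). If $\operatorname{gap}(u(r))\le\delta\le1$, then one of the variables $w_{ij}a_j-w_{ik}a_k$ lies in a fixed interval of length $C\delta$. Hence $Z_n^\varepsilon(s,U)\le Ce^{-\beta\varepsilon n}Z_n(s,U)$, which gives (2.11).

(ii) Let $\pi$ be a finite measure on $\mathcal W$ such that

$$\pi\{w:|\log(w_{ij}/w_{ik})-z|\le\delta\}\le C\delta^\beta\tag{2.12}$$

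for all $z,\delta$ and all distinct arcs $i\to j$, $i\to k$. By Fubini's theorem,
$$\int Z_n^\varepsilon(s,U)\,\pi(dw)\le Ce^{-\beta\varepsilon n}Z_n(s,U).$$
Markov's inequality and the Borel–Cantelli lemma give (2.11) for $\pi$-a.e. $w$, simultaneously for the countably many $s,\varepsilon,U$.

Let $\mathcal N$ be the Borel set of weights for which no rational $\beta>0$ satisfies all these inequalities, and let $J$ be the number of arcs. Suppose that $\dim\mathcal N>J-1$. By Frostman's lemma [13, Theorem 8.8], $\mathcal N$ carries a nonzero finite measure giving mass at most $\delta^{J-1+\beta}$ to every ball of radius $\delta$, for some $\beta>0$. The set in (2.12) is covered by $C\delta^{1-J}$ such balls when $\delta\le1$. So this measure satisfies (2.12), a contradiction.

(iii) The rescaling replaces $a_j$ at station $i$ by $t_ja_j/t_i$. Hence the map $x\mapsto(t_jx_j)_j$ carries the original fluid chain with weights $(w_{ij}t_j)$ to the rescaled fluid chain with weights $w$. Restrict $t$ to a compact set, normalize these weights and decrease $\kappa$ if necessary. The image of Lebesgue measure satisfies (2.12), so the weights $(w_{ij}t_j)$ are regular for a.e. $t$.

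It remains to check that regularity is unaffected by the resulting change of cones. Consider a trajectory obeying (2.5) whose nonzero coordinates remain comparable, with any fixed constant. The content of an unvisited station is multiplied by at least $1+c$ at each step. After a bounded number of steps, therefore, either all stations have been visited or $Y_n\ge|x(0)|$. By Lemma 2.2 with $\Delta=0$ and Lemma 2.1, the next step leads into $\mathcal C$.

Thus a route admissible for either family of cones becomes admissible for the other once boundedly many initial steps are deleted. This deletion and the change of units alter $|u(r)|$ by a bounded factor. By (2.9), they alter the gap by an exponentially small amount. Since $\varepsilon>0$ is arbitrary, both $K$ and regularity are preserved. □

The last argument also shows that $\mathsf k$ and regularity do not depend on the choice of $\kappa$ and $a_\pm$.

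We next show how to discard a small family of routes at all times simultaneously. Fix $s$. Suppose that some routes in each $\mathcal R_n$ are declared *bad*, in a way determined by $\omega_1,\dots,\omega_n$, and let $B_n$ be their contribution to $Z_n(s)$. Given $m$, call a route *safe* if none of its prefixes of length at least $m$, itself included, is bad. Let $Z_n^{\rm safe}$ be the contribution of the safe routes.

LEMMA 2.5. *If $\limsup B_n^{1/n}<K(s)$, then for all large $m$*
$$\limsup_nK(s)^{-n}Z_n^{\rm safe}\ge1/2.$$

PROOF. Write $K=K(s)$ and take $m$ with $\sum_{l\ge m}B_lK^{-l}\le1/2$. Cutting a route after a bad prefix gives
$$Z_n\le Z_n^{\rm safe}+\sum_{l=m}^nB_lZ_{n-l}.$$
For $0<z<1$ the series $\sum_nZ_n(z/K)^n$ converges, and $Z_n\ge K^n$. Therefore
$$\sum_nZ_n^{\rm safe}(z/K)^n\ge\frac12\sum_nZ_n(z/K)^n\ge\frac1{2(1-z)}.$$
Let $z\uparrow1$. □

From now on $w$ is regular, unless stated otherwise.

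LEMMA 2.6. *We have $K=\mathsf k$. Moreover, there are a compact neighborhood $U$ of $w$ and $\alpha\in(0,1]$ such that, with $q=\theta^\alpha$,*

$$\mathbb P[\text{some $U$-admissible trajectory has gap at most $\theta^n$ at time $n$}]\le Cq^n,\tag{2.13}$$

$$\mathbb P_x[\operatorname{gap}(X(n))\le\delta]\le C(\delta^\alpha+q^n)\qquad(x\in\mathcal C,\ n\ge0,\ \delta>0).\tag{2.14}$$

PROOF. Clearly $\mathsf k\le K$. Fix $\varepsilon>0$ with $e^{-\varepsilon}>\theta$, and declare $r\in\mathcal R_n$ bad if $\operatorname{gap}(u(r))\le e^{-\varepsilon n}$. Take $m$ so large that Lemma 2.5 holds and

$$2D\theta^l<e^{-\varepsilon l}/2\qquad(l\ge m).\tag{2.15}$$

By (2.9), all points in the image of $\mathcal C_{i_0}$ under a safe route of length at least $m$ select the same next station. Hence a prefix of length $m$ has at most one safe extension of each length. This extension is followed by the fluid chain started from the endpoint of any admissible trajectory along the prefix. Conditioning on the first $m$ marks and using (2.8), we get
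$$Z_n^{\rm safe}\le C_m\sup_{x\in\mathcal C,\,|x|=1}\mathbb E_x|X(n-m)|^s.$$
Thus $K(s)\le\mathsf k(s)$.

In particular $K(0)=1$. Regularity at $s=0$ now says that, for some $U$, the expected number of routes in $\mathcal R_n(U)$ with $\operatorname{gap}(u(r))\le e^{-\varepsilon n}$ decays exponentially. Together with (2.9), this gives (2.13). For (2.14) with $\delta\le1$, apply (2.13) to the last $l$ steps, where $l\le n$ is maximal subject to $\theta^l\ge\delta$. □

2.4. *Growth rates of the fluid model.* Regard functions on the compact set $\Sigma=\{x\in\mathcal C:|x|=1\}$ as homogeneous of degree zero on $\mathcal C$. Put
$$Pf(x)=\mathbb E_xf(X(1)),\qquad S_n=\log\frac{|X(n)|}{|X(0)|},\qquad\varphi(x)=\mathbb E_xS_1.$$

LEMMA 2.7. *There are bounded Borel functions $g,h$ on $\Sigma$ with $Ph=h$ and $\varphi=h+g-Pg$. The limit $h_\infty=\lim_nh(X(n))$ lies a.s. in a finite set that does not depend on the starting point.*

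PROOF. We use an oscillation seminorm in the spirit of Keller [8], with the laws of the chain in place of a reference measure. Let $\operatorname{osc}_\delta f(x)$ be the oscillation of $f$ on the open $d$-ball in $\Sigma$ of radius $\delta$ about $x$. It is lower semicontinuous in $x$. Put
$$[f]=\sup_{x\in\Sigma,\ n\ge0,\ \delta>0}\frac{\mathbb E_x\operatorname{osc}_\delta f(X(n))}{\delta^\alpha+q^n},\qquad\|f\|=\|f\|_\infty+[f].$$
The Borel functions with $\|f\|<\infty$ form a Banach space $\mathcal B$, which is closed under products. We have $\operatorname{osc}_\delta\varphi(x)\le C\min(\delta,1)+C\mathbf 1\{\operatorname{gap}(x)\le\delta\}$, so $\varphi\in\mathcal B$ by (2.14).

Drive all points of the $\delta$-ball about $x$ by the same marks. Unless $\operatorname{gap}(X(t))\le\theta^t\delta$ for some $t<l$, they follow the same route for $l$ steps and end in the ball of radius $\theta^l\delta$ about $X(l)$. Hence
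$$\operatorname{osc}_\delta P^lf(x)\le\mathbb E_x\operatorname{osc}_{\theta^l\delta}f(X(l))+2\|f\|_\infty\sum_{t<l}\mathbb P_x[\operatorname{gap}(X(t))\le\theta^t\delta].$$
Evaluate this at $X(n)$, take expectations and use (2.14). We obtain, with $C_0$ independent of $l$,

$$[P^lf]\le q^l[f]+C_0\|f\|_\infty.\tag{2.16}$$

In particular, $P$ is power bounded on $\mathcal B$.

Choose $l$ and $\delta$ with $q^l+C_0(\delta^\alpha+q^l)\le1/2$. Let $F$ be a finite set meeting every open $\delta$-ball in $\Sigma$. If $f$ vanishes on $F$, then $|f|\le\operatorname{osc}_\delta f$, and so $\|P^lf\|_\infty\le(\delta^\alpha+q^l)[f]$. Writing $E=\|f-P^lf\|$, we get
$$\|f\|_\infty\le E+(\delta^\alpha+q^l)[f],\qquad[f]\le E+q^l[f]+C_0\|f\|_\infty.$$
It follows that $\|f\|\le CE\le C'\|f-Pf\|$. Thus $I-P$ is bounded below on a closed subspace of finite codimension. It therefore has closed range and finite-dimensional kernel.

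Lin's uniform ergodic theorem [9] states that if $\|P^n\|/n\to0$ and $I-P$ has closed range, then $\mathcal B=\ker(I-P)\oplus(I-P)\mathcal B$, and the Cesàro averages of $P^n$ converge in norm to the projection on the first summand. This gives $g$ and $h$.

The bounded martingale $h(X(n))$ converges. For a polynomial $\Phi$, the projection of $\Phi\circ h$ is the function $x\mapsto\mathbb E_x\Phi(h_\infty)$. The kernel is finite-dimensional, so this function vanishes identically for some $\Phi\ne0$. By the Markov property, $\mathbb E_x[\Phi(h_\infty)\mid X(0),\dots,X(n)]=0$ for all $n$. Hence $\Phi(h_\infty)=0$ a.s. □

PROOF OF THEOREM 1.1(i). The process

$$Q_n=S_n+g(X(n))-g(X(0))-\sum_{t<n}h(X(t))\tag{2.17}$$

is a martingale with bounded increments. Therefore $S_n/n\to h_\infty$ a.s. Jensen's inequality and the Azuma–Hoeffding bound give
$$s\sup h\le\log\mathsf k(s)\le s\sup h+Cs^2,$$
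so $\chi=\sup h$. Since $h(x)=\mathbb E_xh_\infty$ and $h_\infty\le\sup h$, this is the largest value that $h_\infty$ takes with positive probability. □

LEMMA 2.8. *Suppose that $\chi=0$ and the model is not conservative. Then there are $l$ and $p>0$ such that $\mathbb P_x[Q_l\ge1]\ge p$ for all $x$. Moreover, $\mathsf k(s)>1$ for every $s>0$.*

PROOF. Let $Mv=\rho v$ with $v>0$, and put $W_n=v\cdot X(n)$. A visit to $j$ multiplies $W$ by $1+f(\psi-1)$. Here $f=v_jX_j/W\in[c,1]$ is known beforehand, and $\psi=v\cdot a/v_j$ has mean $\rho$.

Suppose that $\rho\le1$, and call a station neutral if $\psi=1$ a.s. there. Some station is not neutral. While only neutral stations are visited, $W$ is constant and that station gains at least $cW$ at each step. So nonneutral stations are visited at bounded intervals. At such visits $\mathbb E(1+f(\psi-1))^{1/2}\le1-c$. Hence $\mathsf k(1/2)<1$, which contradicts $\chi=0$.

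Thus $\rho>1$ and $\mathbb E_xW_n\ge(1+c)^nW_0$. Also $W_n\le C^nW_0$. For a large $l$, the probability that $S_l\ge1+2\|g\|_\infty$ is therefore bounded below uniformly in $x$. Since $h\le0$, the first assertion follows. It implies
$$\mathbb E_xe^{sQ_{nl}}\ge\big(1+p(e^s-1-s)\big)^n.$$
We have $\mathbb E_x\sum_{t<nl}|h(X(t))|=nl|h(x)|$. For fixed $n$, choose $x$ so that $h(x)\to\sup h=0$. All the variables in (2.17) are bounded, so
$$\sup_x\mathbb E_xe^{sS_{nl}}\ge e^{-2s\|g\|_\infty}\big(1+p(e^s-1-s)\big)^n.$$
This gives $\mathsf k(s)>1$. □

2.5. *Transience.* The queues can follow any fluid trajectory that grows exponentially and does not approach ties too quickly.

LEMMA 2.9. *Let $\eta,\varepsilon,c_2>0$ with $e^{-\varepsilon}>\max(\theta,e^{-\eta/4})$. There is a finite set $F$ of integer points of $\mathcal C$, whose norms may be taken arbitrarily large, with the following property. Fix the marks, and suppose that a fluid trajectory in $\mathcal C$ with $|X(0)|=1$ satisfies*
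$$|X(n)|\ge c_2e^{\eta n},\qquad\operatorname{gap}(X(n))\ge c_2e^{-\varepsilon n}$$
*for all finite $n\le n_1$, where $n_1\le\infty$. Then for some $z\in F$ the queueing process started from $z$ satisfies $|\xi(n)|\ge|X(n)|$ for all these $n$, with conditional probability at least $1/2$.*

PROOF. The directions of integer points are dense in $\Sigma$. We can therefore choose $F$ with norms at least $R$ so that every $X(0)$ has some $z\in F$ with $d(z,X(0))<\delta$. Take $\delta$ small and $R$ large. We claim that, while the visits are accurate, the two routes agree and
$$|\xi(n)|\ge\tfrac R2|X(n)|,\qquad d(\xi(n),X(n))\le(\delta+CR^{-1/4})e^{-\varepsilon n}.$$

Suppose that this holds up to time $n$. The distance is then smaller than the gap, so the next station is the same. For $t\le n$ we have $y_{t+1}\ge c_0c_2Re^{\eta t}/2$, and hence $\delta_{t+1}\le C'R^{-1/4}e^{-\eta t/4}$. Now (2.6) gives the first inequality at time $n+1$, and iterating (2.7) gives the second.

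By (2.3), the probability of an inaccurate visit is at most $\sum_tC\exp(-c\sqrt R\,e^{\eta t/2})\le1/2$. □

Let $\chi>0$. Put $\eta=\chi/2$ and take $\varepsilon$ as in the lemma. By (2.14) and the Borel–Cantelli lemma, $\operatorname{gap}(X(n))\ge e^{-\varepsilon n}$ for all large $n$ a.s. By Theorem 1.1(i), there are $x\in\Sigma$ and $m$ such that, with positive $\mathbb P_x$-probability, this inequality and $|X(n)|\ge e^{\eta n}$ both hold for all $n\ge m$.

On this event, Lemma 2.9 applies to $X(m+\cdot)/|X(m)|$ with $n_1=\infty$ and a nonrandom $c_2$. Hence $\sum_{z\in F}\mathbb P_z[\tau=\infty]>0$. By (A2), the system is transient.

2.6. *Recurrence and existence of moments.* The next statement does not require regularity. Its proof uses a drift condition at a stopping time, as is usual with random fluid limits [4].

PROPOSITION 2.1. *For arbitrary weights and $s>0$, if $K(s)<1$, then $\mathbb E\tau^s<\infty$.*

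PROOF. By (2.10), $K(s,U)<1$ for some compact neighborhood $U$ of $w$. Fix $n$ and start from a state of norm $R$. Let $\sigma'=\sigma+n$ if $\xi(\sigma)\in\mathcal C$ and $|\xi(\sigma)|>R/2$, and let $\sigma'=\sigma$ otherwise. We call the first $\sigma'$ visits a block. By (2.2) and $Y_{\sigma_0-1}<R$, the duration of the block and $|\xi(\sigma')|$, both divided by $R$, have all moments bounded uniformly in the initial state.

If the $n$ additional visits take place, they are accurate with probability tending to 1 as $R\to\infty$. By (2.6), their route $r$ is then $U$-admissible. Indeed, a choice made for $\xi$ with weights $w_{ij}$ is a choice made for the fluid vector $x$ with weights $w_{ij}\xi_j/x_j$. Also $|\xi(\sigma')|\le2|\xi(\sigma)||u(r)|$. Lemma 2.3 and uniform integrability give
$$\limsup_{R\to\infty}\ \sup_{|\xi(0)|=R}R^{-s}\,\mathbb E|\xi(\sigma')|^s\le2^{-s}+CZ_n(s,U),$$
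with $C$ independent of $n$. Choose $n$ so that the right side is less than 1. Then $\mathbb E|\xi(\sigma')|^s\le\vartheta R^s$ for some $\vartheta<1$ and all $R\ge R_0$.

From the finitely many states with $R<R_0$, let a block consist instead of a fixed number of visits. By (A1), this number can be chosen so that the block empties the system with probability bounded below. For a large constant $\Lambda$, the function $(|\xi|^s+\Lambda)\mathbf 1\{\xi\ne0\}$ then decreases in mean over every block by a fixed factor $\vartheta'<1$.

Consequently, the duration of the $m$th block before $\tau$ has $s$th moment at most $C\vartheta'^m$. Sum over $m$, using subadditivity if $s\le1$ and Minkowski's inequality if $s>1$. □

Together with Lemma 2.6, this proves sufficiency in Theorem 1.1(iii). It also proves recurrence when $\chi<0$.

Now let $\chi=0$. A conservative model has $\rho=1$ and is recurrent by Theorem 1.3. We may therefore assume that Lemma 2.8 applies.

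LEMMA 2.10. *Under these assumptions, from $\xi(0)\in\mathcal C$ with $|\xi(0)|=e^L$ the process reaches a state of $\mathcal C$ of norm at most $2e^{L/2}$ with probability at least $1-C/L$.*

PROOF. Let $L$ be large, $m=\lfloor\sqrt L\rfloor$ and $n_1=\lfloor L^4\rfloor$. Define a fluid trajectory with the same marks and with $X(0)=\xi(0)$. It follows the route of the real server for $m$ steps, and its own greedy rule afterwards. Let $\zeta$ be the first $n$ with $|X(n)|\le e^{L/2}$. Note that $\zeta>m$.

Take $U$ from Lemma 2.6. By (2.3) and (2.13), both of the following statements hold outside an event of probability $o(1/L)$.

- Each of the first $n_1$ visits that finds at least $e^{L/3}$ customers is accurate.
- For every $n\in[m,n_1]$, all $U$-admissible trajectories driven by $\omega_{n-m+1},\dots,\omega_n$ end with gap greater than $\theta^m$.

Put $\delta=n_1e^{-L/12}$, so that $2\delta<\theta^m$. When both statements hold, we have
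$$\xi(n)\in\mathcal C,\qquad e^{-\delta}X(n)\le\xi(n)\le e^\delta X(n)\qquad(n\le\min(\zeta,n_1)).$$
This follows by induction. Before $\zeta$ every visit finds at least $e^{L/3}$ customers, so (2.6) applies while the routes agree. It shows that the first $m$ steps of $X$ are $U$-admissible. From time $m$ on, $\operatorname{gap}(X(n))>\theta^m>d(\xi(n),X(n))$, so the routes continue to agree.

It remains to bound the probability that $\zeta>n_1$. Condition on the first $m$ visits, assumed accurate. Then $X(m+\cdot)$ is a fluid chain in $\mathcal C$. Let $Q$ be its martingale (2.17). Since $h\le0$,
$$\log|X(m+n)|\le L+Cm+Q_n+2\|g\|_\infty.$$
So it suffices that $Q$ reach $(-\infty,-L]$ by time $n_1-m$.

By Lemma 2.8, the martingale $(Q_{nl})_n$ has bounded increments with conditional variance at least $p$. By optional stopping, it leaves $(-L,L^2)$ at the upper end with probability at most $C/L$, and its mean exit time is at most $CL^3$. Markov's inequality completes the proof. □

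Fix a large $R_0$. Starting in $\mathcal C$, apply Lemma 2.10 repeatedly until the norm is at most $R_0$. Each success multiplies $L$ by at most $2/3$, so the total probability of failure is at most $3C/\log R_0\le1/2$.

From an arbitrary state, first apply Lemma 2.3 repeatedly until the process enters $\mathcal C$ or its norm is at most $R_0$. The norm halves between successive applications, so the total probability of failure is again at most $1/2$.

Thus a fixed finite set is reached from every state with probability at least $1/4$. By (A1), the probability of emptying is bounded below uniformly in the state. Lévy's zero–one law gives $\tau<\infty$ a.s. This completes the proof of Theorem 1.1(ii).

2.7. *Nonexistence of moments.* Suppose that the model is not conservative, $s>0$ and $\mathsf k(s)\ge1$. There is $s'\in[0,s)$ with $\mathsf k(s')<\mathsf k(s)$. Otherwise log-convexity would force $\mathsf k\equiv1$ on $[0,s]$, contrary to Lemma 2.8. Choose $\eta>0$ with
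$$e^{\eta(s-s')}\mathsf k(s')<\mathsf k(s),$$
and take $\varepsilon$ as in Lemma 2.9. Declare $r\in\mathcal R_n$ bad if
$$\operatorname{gap}(u(r))\le e^{-\varepsilon n}\qquad\text{or}\qquad|u(r)|\le e^{\eta n}.$$
Regularity controls the routes of the first kind. Those of the second kind contribute at most $e^{\eta(s-s')n}Z_n(s')$. So Lemma 2.5 applies. Fix a large $m$ that also satisfies (2.15). Since $K(s)\ge1$,

$$\limsup_nZ_n^{\rm safe}\ge1/2.\tag{2.18}$$

Let $V$ be the supremum of $|u(r)|$ over safe routes of length at least $m$, with $V=0$ if there are none. As in the proof of Lemma 2.6, there are at most $N^{m+1}$ safe routes of each length. Hence, for $n\ge m$,
$$Z_n^{\rm safe}\le N^{m+1}\,\mathbb E[V^s;\ V>e^{\eta n}].$$
Comparing with (2.18), we conclude that $\mathbb EV^s=\infty$. This step includes the boundary case $\mathsf k(s)=1$.

Take an admissible trajectory along a safe route, discard its first $m$ steps and normalize it. By (2.8), (2.9) and (2.15), it satisfies the hypotheses of Lemma 2.9 with a nonrandom $c_2$. Drive the queues by $\omega_{m+1},\omega_{m+2},\dots$. Then
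$$\sum_{z\in F}\mathbb E_z\Big[\sup_n|\xi(n)|^s\ \Big|\ \text{marks}\Big]\ge cV^s,$$
where $\xi$ is stopped at $0$. By (A2), $\mathbb E\sup_n|\xi(n)|^s=\infty$ from every nonempty initial state.

Finally, the number of customers increases only through arrivals. With $\bar\lambda=\sum_i\lambda_i$, this gives
$$\mathbb P\Big[\sup_n|\xi(n)|>|\xi(0)|+2\bar\lambda t\Big]\le\mathbb P[\tau>t]+e^{-ct}.$$
Therefore $\mathbb E\tau^s=\infty$. Theorem 1.1 is now proved for greedy routing. □

2.8. *Markovian routing.* There are now no ties, but the server may visit a queue that is small compared with the total. Let $y_n$ denote the amount served at step $n$ of the fluid chain. Consecutive stations differ, so $y_{n+1}\ge a_-y_n$.

*Growth rate.* Fix a closed walk of positive probability through all the stations. Along it the server meets the initially largest queue, and from then on every amount served is comparable with the norm. At the end of the walk, therefore, all coordinates except the one just emptied are comparable.

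From any state, the server completes this walk at a time with uniformly bounded mean. Take two chains and continue them, from their respective completion times, with the same route and marks. Their subsequent growth factors differ by a bounded factor. The increments of $S_n$ are bounded, so $|\mathbb E_xS_n-\mathbb E_{x'}S_n|\le C$. Since $\sup_x\mathbb E_xS_n$ is subadditive and $\inf_x\mathbb E_xS_n$ is superadditive, there is $\chi_0$ with $|\mathbb E_xS_n-n\chi_0|\le C$.

Put $g_0(x)=\liminf_n(\mathbb E_xS_n-n\chi_0)$ and $\mathcal Tg=\varphi-\chi_0+Pg$. Fatou's lemma gives $\mathcal Tg_0\le g_0$. The uniformly bounded functions $\mathcal T^ng_0$ thus decrease to a fixed point $g$. So (2.17) is a martingale with $h\equiv\chi_0$, and part (i) follows as before.

Lemma 2.8 also remains valid. During a second consecutive passage along the closed walk, we have $f\ge c$ at every station. Such a passage occurs within a bounded number of steps with probability bounded below, independently of the marks. This gives exponential decay of $\mathbb EW_n^{1/2}$ when $\rho\le1$ and the model is not conservative. It gives exponential growth of $\mathbb EW_n$ when $\rho>1$. The rest of that proof is unchanged.

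*Existence of moments and recurrence.* Let $r$ be the random route of length $n$, and put $Z_n(s)=\sum_i\mathbb E[|u(r)|^s\mid i_0=i]$. This sequence is submultiplicative, with growth rate $\mathsf k(s)$. For fixed $n$, (2.1) shows that $|\xi(n)-\Pi_r\xi(0)|\le C_nR^{3/4}$ with probability tending to 1. By (2.2),
$$\limsup_{R\to\infty}\ \sup_{|\xi(0)|=R}R^{-s}\mathbb E|\xi(n)|^s\le Z_n(s).$$
If $\mathsf k(s)<1$, the proof of Proposition 2.1 now applies with blocks of $n$ visits. In particular, $\chi<0$ implies recurrence.

Suppose that $\chi=0$. The conservative case is covered by Theorem 1.3. Otherwise, the martingale $Q$ has bounded increments and a.s. does not converge, by Lemma 2.8. Hence $\liminf Q_n=-\infty$ and $\liminf|X(n)|=0$. With $X(0)=\xi(0)$ we have $\mathbb E[\xi(n)\mid\text{route, marks}]=X(n)$, so the system empties a.s.

*Transience and nonexistence of moments.* Start the fluid chain from $\mathbf 1_{i_0}$. We replace the near-tie event by
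$$G_n=\{y_n\le e^{-\varepsilon n}|X(n)|\}.$$
Let $l=\lfloor cn\rfloor$, where $0<c<1$ and $a_-^{-c}<e^\varepsilon$. On $G_n$ the last $l$ visits serve a total of $o(|X(n)|)$. For large $n$ it follows that $|X(n)|\le2|X(n-l)|$, and that these visits avoid the largest coordinate of $X(n-l)$. Given the first $n-l$ steps, this avoidance has probability at most $Cq_1^l$ for some $q_1<1$. Therefore

$$\mathbb E[|X(n)|^s;\,G_n]\le Cq_1^lZ_{n-l}(s).\tag{2.19}$$

When $\mathsf k(s)\ge1$, the right side has growth rate smaller than $\mathsf k(s)$. This replaces regularity.

In place of Lemma 2.9, fix the route and the marks, and suppose that $y_n\ge c_2e^{\eta n/2}$ for $n\le n_1$. Start the queues from $R\mathbf 1_{i_0}$ with $R$ large. The bound (2.6) uses only accuracy, so (2.3) and induction give $\xi(n)\ge RX(n)/2$ for $n\le n_1$, with probability at least $1/2$.

Take $\varepsilon=\eta/2$. If $\chi>0$, put $\eta=\chi/2$. By (2.19) with $s=0$, only finitely many $G_n$ occur. The required bound on $y_n$ then holds for all $n$ with positive probability, which proves transience.

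If $\mathsf k(s)\ge1$ and the model is not conservative, choose $\eta$ as in Section 2.7. Call a route bad if $G_n$ occurs or $|u(r)|\le e^{\eta n}$. Lemma 2.5 holds by the Markov property. Along safe routes, $y_n>e^{\eta n/2}$ for $n\ge m$, and always $y_n\ge a_-^{n-1}$. The argument of Section 2.7 therefore gives $\mathbb E\tau^s=\infty$. This completes the proof of Theorem 1.1. □

2.9. *Stabilization by additional arrivals.* We prove Theorem 1.4. Let $\lambda_0=1$ and $\lambda_1=\lambda_2=\lambda\in\{0.9,1\}$. Stations 1 and 2, which we call *leaves*, have service rate 3. Station 0 has service rate $1+1/\beta$, where
$$\beta=\delta\ \text{ with probability }1-p\quad(\text{a fast visit}),\qquad\beta=e^{1/p}\ \text{ with probability }p\quad(\text{a slow visit}).$$
The constants $\delta$ and $p$ are small and fixed.

In the fluid model, call $x_j/\lambda_j$ the *age* of station $j$. Once $j$ has been visited, this is the time since its last visit. A visit to 0 lasts $\beta$ times the age, and a visit to a leaf lasts $\lambda/(3-\lambda)$ times the age. In $\mathcal C$ the duration of each visit is comparable with $|X|$, so growth rates can be read from durations.

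*The case $\lambda=1$.* After each step the two nonzero ages differ by an amount comparable with $|X|$. The gap is thus bounded below along all admissible trajectories, and the weights are regular by (2.9). The fluid server moves cyclically.

Let $t,t'$ be the durations of the two leaf visits, in order, that precede a visit to 0. Then $t'\ge t/2$, so the visit to 0 lasts $t_0=\beta(t+t')\le3\beta t'$. The next two visits last $(t'+t_0)/2$ and $(t'+3t_0)/4\le t'(1+9\beta)/4$. By Theorem 1.1(i),
$$3\chi\le\mathbb E\log(1+9\beta)-\log4.$$
As $\delta,p\to0$, the right side tends to $1-\log4<0$. So the system is recurrent. The same bound applies to a cyclic server, and it persists for a cyclic server at $\lambda=0.9$, because the matrices (1.1) are then smaller.

*The case $\lambda=0.9$.* Consider $U$-admissible trajectories for a small neighborhood $U$, and disregard the first few steps. After a visit to 0, the ages of the leaves differ by an amount comparable with $|X|$, and the older leaf is chosen. Thus the leaves alternate.

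Let $D_n$ be the duration of the $n$th leaf visit. Let $E_n$ be the duration of the visit to 0 that follows it, with $E_n=0$ if there is none. Then
$$D_{n+1}=\tfrac37(E_{n-1}+D_n+E_n).$$
At the end of the $n$th leaf visit, the other leaf contains $0.9(E_{n-1}+D_n)$. Station 0 contains $D_n$ if $E_{n-1}>0$, and more otherwise. Consider the ratio of the second content to the first.

- If $E_{n-1}=0$, the ratio exceeds $1.1$. Hence station 0 is never skipped twice in succession, and its age at the end of the $n$th leaf visit lies in $[D_n,D_n+D_{n-1}]\subset[D_n,\frac{10}3D_n]$.
- If $E_{n-1}$ belongs to a fast visit, then $E_{n-1}\le\frac{10}3\delta D_{n-1}\le8\delta D_n$. The ratio again exceeds $1.1$.
- If $E_{n-1}$ belongs to a slow visit, then $E_{n-1}\ge e^{1/p}D_{n-1}$. Since $E_{n-2}\le\frac73D_{n-1}$, we get $D_n\le E_{n-1}$. The ratio is less than $0.6$.

The gap is therefore bounded below, and the weights are regular. Station 0 is skipped once after each slow visit and at no other time, so it receives $1/(1+p)$ visits per leaf visit in the long run. We always have $D_{n+1}\ge\frac37D_n$, and $D_{n+1}\ge\frac37e^{1/p}D_n$ when a slow visit intervenes. The growth rate per leaf visit is thus at least
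$$\frac1{1+p}-\log\frac73>0.$$
Hence $\chi>0$, and the system is transient by Theorem 1.1(ii). □
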